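\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Small order bounds for $5$-regular and $8$-regular graphs\\ without internal partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of the vertices of a graph into two nonempty classes is \emph{internal} if no vertex has more neighbours in the opposite class than in its own. Lin and Zeng showed that $5$-regular and $8$-regular graphs of order at least $10^7$ have such a partition, and the bound for degree $8$ was later reduced to $500\,000$. We prove that $198$ vertices suffice in degree $5$ and that $126$ vertices suffice in degree $8$. The last open case of a conjecture of Ban and Linial is thereby reduced to the orders $17\le n\le125$.
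\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A partition of $V(G)$ into two nonempty classes is \emph{internal} (also called \emph{friendly} or \emph{satisfactory}) if no vertex has more neighbours in the opposite class than in its own. When $G$ is $r$-regular, both classes must induce subgraphs of minimum degree at least $\ceil{r/2}$.

The basic result on partitions of this kind is due to Stiebitz~\cite{St}: a graph of minimum degree at least $s+t+1$ splits into two induced subgraphs of minimum degrees at least $s$ and $t$. Kaneko~\cite{Ka} weakened the hypothesis to $s+t$ for triangle-free graphs, and Diwan~\cite{Di} weakened it to $s+t-1$ when the girth is at least five and $s,t\ge2$. For $s=t=\ceil{r/2}$, an $r$-regular graph misses Stiebitz's hypothesis by one or two, and indeed $K_{r+1}$ has no internal partition. DeVos~\cite{DV} asked whether the exceptions have bounded order.

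\begin{problem}\label{prob}
Given $r$, is there an integer $n_0$ such that all $r$-regular graphs of order at least $n_0$ have an internal partition?
\end{problem}

Shafique and Dutton~\cite{SD} gave a positive answer for $r=3,4$, and Ban and Linial~\cite{BL} for $r=6$. After partial results in degree $5$ by B\"arnkopf, Nagy and Paulovics~\cite{BNP}, Lin and Zeng~\cite{LZ} settled $r=5$ and $r=8$ with $n_0=10^7$. As reported in~\cite[Section~1.1]{Sh}, a preprint of Ferudun then lowered the bound for $r=8$ to $500\,000$.

The known exceptions are far smaller. Shapko, Yurov, Iarochkin, Mamleev and Solganik~\cite{Sh} found $5$-regular ones on $22$ vertices. For even $r$, Ban and Linial~\cite{BL} conjectured that one may take $n_0=2r$. This holds for $r\le6$ and fails for every even $r\ge10$, by constructions of Bryan (see~\cite{Sh}) and of Shapko et al. For $r=8$ the order $16$ is settled in~\cite{Sh}, where the range $17\le n<500\,000$ is listed as open.

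We bring both upper bounds below $200$.

\begin{theorem}\label{thm:main}
Every $5$-regular graph on at least $198$ vertices, and every $8$-regular graph on at least $126$ vertices, has an internal partition.
\end{theorem}

We do not obtain the exact thresholds. The largest $5$-regular exception has between $22$ and $196$ vertices, and the conjecture of Ban and Linial for $r=8$ remains open when $17\le n\le125$.

Theorem~\ref{thm:main} comes from the following density statement, which also covers the larger even degrees.

\begin{theorem}\label{thm:structure}
Let $G$ be an $r$-regular graph of order $n$ with no internal partition, and let $m\le n/2$ be an integer.
\begin{enumerate}[label=(\roman*)]
\item If $r=5$ and $m\ge76$, then some set of $u\in\{m-1,m\}$ vertices spans at least $(57u-564)/26$ edges.
\item If $r=2k\ge4$ and $m\ge4r+5$, then some set of $u\in\{m-1,m\}$ vertices spans at least $3u+(u-1)/k-5k-1$ edges.
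\end{enumerate}
\end{theorem}

Ban and Linial~\cite{BL} and Lin and Zeng~\cite{LZ} start from a minimum bisection. They move vertices out of a degenerate part and spend the resulting decrease of the cut on moving equally many vertices back. We keep the idea of spending this decrease. However, we apply it to an extremal partition with two degenerate parts, of the type used in~\cite{St,Ka,Di}. There is then no balance to maintain, and moving four vertices pays for deletion sequences of any length. Our analysis of these sequences is related to the helpful sets used by Monien and Preis~\cite{MP} to bound bisection width. It shows that initial segments of the two parts are dense, while a separate argument gives many edges between the two segments.

\medskip
\noindent{\bf Notation.}
Throughout, $G$ is an $r$-regular graph with vertex set $V$ and order $n$, where either $r=5$ or $r\ge4$ is even. Put
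\[
 k=\ceil{r/2},\qquad p=r-k+1,\qquad \sigma=2p-r=r-2(k-1),\qquad h=4/\sigma .
\]
Thus $(\sigma,h)=(1,4)$ for $r=5$, and $(\sigma,h)=(2,2)$ for even $r$. In a graph $F$, let $e(F)$, $e_F(X)$ and $e_F(X,Y)$ count all edges, the edges inside $X$, and the edges between disjoint sets $X$ and $Y$. The degree of $x$ in $F$ is $d_F(x)$. For $X\subseteq V$, put $d_X(x)=|N_G(x)\cap X|$ and
\[
 \partial(X)=e_G(X,V\setminus X)=r|X|-2e_G(X).
\]
We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$. Deleting $x$ from $X$ changes $\partial(X)$ by $2d_X(x)-r$.

\section{Critical partitions and cut inequalities}\label{sec:cuts}

A nonempty set $X\subseteq V$ is \emph{cohesive} if $G[X]$ has minimum degree at least $k$. A set is \emph{degenerate} if it has no cohesive subset. Equivalently, it has an \emph{elimination order}, in which every vertex has at most $k-1$ later neighbours. When the vertices of $X$ are deleted in such an order, each deletion lowers $\partial(X)$ by at least $\sigma$. We begin with a standard fact.

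\begin{lemma}[see \cite{BL,BNP}]\label{lem:extension}
If $G$ has no internal partition, then of any two disjoint subsets of $V$ at least one is degenerate.
\end{lemma}

\begin{proof}[\bf Proof.]
Otherwise choose disjoint cohesive sets $X$ and $Y$ with $X$ maximal. A vertex outside $X\cup Y$ has at most $k-1$ neighbours in $X$, and hence at least $p\ge k$ outside $X$. So $(X,V\setminus X)$ is internal.
\end{proof}

The next lemma rests on a count used in~\cite{BL,LZ}.

\begin{lemma}\label{lem:sparse}
If $G$ has no internal partition and $k\le|U|\le n/2$, then $e_G(U)\le(k-1)|U|-\binom k2$.
\end{lemma}

\begin{proof}[\bf Proof.]
Some $X\in\{U,V\setminus U\}$ is degenerate, and $|X|\ge|U|$. An elimination order gives $e_G(X)\le(k-1)|X|-\binom k2$. Therefore $r|U|-2e_G(U)=\partial(X)\ge\sigma|U|+k(k-1)$, as required.
\end{proof}

Consider the degenerate sets $X$ for which $X+v$ is nondegenerate for some vertex $v$. Such sets exist, because $\emptyset$ is degenerate and $V$ is not. Let $c$ be the minimum of $\partial(X)$ over these sets, and call those attaining it \emph{critical}.

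\begin{lemma}\label{lem:barrier}
The following hold for $X\subseteq V$.
\begin{enumerate}[label=(\roman*)]
\item If $X$ is nondegenerate and $\partial(X-x)<c$, then $X-x$ is nondegenerate.
\item If $V\setminus X$ is degenerate and $\partial(X)<c$, then $X$ is nondegenerate.
\item If $X$ is critical, then $d_X(x)\le k$ for every $x\notin X$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
Part (i) restates the definition of $c$. For (ii), add the vertices of $V\setminus X$ to $X$ in an elimination order. Every set obtained has cut less than $c$. Now run this sequence backwards from $V$ and apply (i).

For (iii), let $X+v$ be nondegenerate and suppose that $d_X(x)\ge k+1$. Then $\partial(X+x)\le c+r-2k-2<c$. Hence $X+x$ is nondegenerate, either because $x=v$ or by (i) applied to $X+v+x$. Choose $a\in X$ with $d_X(a)\le k-1$. It has at most $k$ neighbours in $X+x$, so $\partial(X+x-a)\le c-2$. Also $\partial(X-a)<c$. Two applications of (i) show that $X-a$ is nondegenerate, a contradiction.
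\end{proof}

In degree $5$ the elimination orders must be chosen with some care. A term of a sequence of vertices is \emph{loose} if it is adjacent to no later term and to at most one earlier term.

\begin{lemma}\label{lem:order}
Let $r=5$, and let $X$ be a degenerate set such that $G[X]$ has minimum degree $2$. Then $X$ has an elimination order each of whose initial segments has at most three loose terms.
\end{lemma}

\begin{proof}[\bf Proof.]
We work in $G[X]$. Call a sequence of distinct vertices \emph{valid} if every term is preceded by all but at most two of its neighbours. Each valid sequence extends to an elimination order. Suppose that $\pi$ is valid, has no loose term and does not exhaust $X$; initially $\pi$ is empty. Choose a shortest valid extension $\pi,z_1,\dots,z_j$, with $j\ge1$, in which $z_j$ has at least two earlier neighbours. One exists, since a full elimination order has this property.

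By minimality, each $z_i$ with $i<j$ has at most one earlier neighbour. It also has a later neighbour, as otherwise it could be omitted. Thus the extension has no loose term. Let $I$ consist of those $z_i$ whose only later neighbour is $z_j$. If $|I|\ge4$, we could omit one member of $I$, because $z_j$ would retain three earlier neighbours and has degree at most $5$. So $|I|\le3$.

Consider the segment ending at $z_i$, where $i<j$. Its loose terms are among $z_1,\dots,z_i$. From each of them, pass repeatedly to a later neighbour other than $z_j$ until a member of $I$ is reached. Every vertex of this path after the first lies beyond $z_i$. Since earlier neighbours are unique, the end of the path determines its start. Hence the segment has at most three loose terms. Repeating the extension step proves the lemma.
\end{proof}

We can now describe the partition used in the rest of the paper. Statements like (ii) and (iii) below go back to~\cite{Ka,Di}.

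\begin{lemma}\label{lem:partition}
Suppose that $G$ has no internal partition. Then $V$ is the disjoint union of sets $A,O,B$ with $|O|=\sigma-1$, where $A$ and $B$ have elimination orders $a_1,a_2,\dots$ and $b_1,b_2,\dots$ with the following properties. Write $A_s=\{a_1,\dots,a_s\}$ and $B_t=\{b_1,\dots,b_t\}$.
\begin{enumerate}[label=(\roman*)]
\item $\partial(A)=c$, and $d_A(v)=k$ if $O=\{v\}$.
\item The vertex $b_1$ has exactly $p$ neighbours in $A\cup O$, and it is adjacent to $v$ if $O=\{v\}$.
\item Every $a_i$ has a neighbour in $A_{i-1}\cup O\cup\{b_1\}$.
\item If $r=5$, then each sequence $a_1,\dots,a_s$ has at most three loose terms.
\end{enumerate}
The same statements hold with the roles of $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $A$ be critical and let $A+v$ be nondegenerate. Every cohesive subset of $A+v$ contains $v$, so $d_A(v)=k$ by Lemma~\ref{lem:barrier}(iii). By Lemma~\ref{lem:extension}, the set $V\setminus(A+v)$ is degenerate.

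If $r$ is even, put $O=\{v\}$ and $B=V\setminus(A+v)$. Then $d_B(v)=k$ and $\partial(B)=c$. Lemma~\ref{lem:barrier}(iii) shows that $B+v=V\setminus A$ is cohesive. Thus $B$ is critical, and in the same way $A+v$ is cohesive. These facts give (i)--(iii) for arbitrary elimination orders.

If $r=5$, put $O=\emptyset$ and $B=V\setminus A$. This set is degenerate because $d_B(v)=2$. For $a\in A$ with $d_A(a)\le2$ we have $\partial(B+a)<c$, so $B+a$ is nondegenerate by Lemma~\ref{lem:barrier}(ii). Thus $B$ is also critical, and by Lemma~\ref{lem:barrier}(iii) both $G[A]$ and $G[B]$ have minimum degree $2$. Choose the two orders by Lemma~\ref{lem:order}. Then (i), (ii) and (iv) hold.

If (iii) fails for $a_i$, then $a_i$ has at most two neighbours in $A+b_1$. So each of $A+b_1$, $A+b_1-a_i$ and $A-a_i$ has cut less than $c$. By Lemma~\ref{lem:barrier}(i) and (ii), all three are nondegenerate, a contradiction.
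\end{proof}

Until the end of Section~\ref{sec:dense}, assume that $G$ has no internal partition and keep the notation of Lemma~\ref{lem:partition}. The next lemma supplies the edges between the two initial segments.

\begin{lemma}\label{lem:crossing}
Suppose that $|A|\ge|B|$, and let $m$ be as in Theorem~\ref{thm:structure}. There are integers $s,t$ with $h\le s\le|A|$, $h\le t\le|B|$ and $s+t+|O|\in\{m-1,m\}$ such that
\begin{equation}\label{eq:crossing}
 2e_G(A_s\setminus A_h,\ A_h\cup O\cup B_t)\ge\sigma(s+t-h).
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof.]
For $h\le s\le|A|$ and $0\le t\le|B|$, let
\[
 X(s,t)=(A\cup O\cup B_t)\setminus(A_s\setminus A_h).
\]
We have $\partial(A\cup O\cup B_t)=\partial(B\setminus B_t)\le c-\sigma t$. Now delete $a_{h+1},\dots,a_s$ in turn. When $a_i$ is deleted, at most $k-1$ of its remaining neighbours lie outside $A_h\cup O\cup B_t$. Hence
\begin{equation}\label{eq:cut}
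 \partial(X(s,t))\le c-\sigma(s+t-h)+2e_G(A_s\setminus A_h,\ A_h\cup O\cup B_t).
\end{equation}

Put $\ell=m-|O|$, so that $\ell\le|A|$. Let $t_0=\min\{|B|,\ell-h\}$ and $s_0=\ell-t_0$, and follow $X(s,t)$ along the pairs
\[
 (s_0,t_0),\ (s_0,t_0-1),\ (s_0+1,t_0-1),\ (s_0+1,t_0-2),\ \dots,\ (\ell,0).
\]
Each step deletes one vertex. Suppose that all these sets have cut less than $c$. The complement of the first lies in $A$ or in $B$, so the first set is nondegenerate by Lemma~\ref{lem:barrier}(ii). By Lemma~\ref{lem:barrier}(i), so is $X(\ell,0)\subseteq A\cup O$. If $O=\{v\}$, then deleting $v$ does not increase the cut. We reach a nondegenerate subset of $A$, which is impossible.

Thus one of the pairs has $\partial(X(s,t))\ge c$, and \eqref{eq:cut} gives \eqref{eq:crossing}. It remains to check that $t\ge h$. Otherwise $A_h\cup O\cup B_t$ has at most seven vertices if $r=5$, and at most four if $r$ is even. Then \eqref{eq:crossing} gives $s+t\le74$ or $s+t\le4r+2$, respectively, contrary to the lower bound on $m$.
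\end{proof}

\section{Dense initial segments}\label{sec:dense}

This section shows that $A_s\cup O\cup B_h$ spans many edges. We first prove two inequalities for vertex-weighted graphs.

An \emph{$r$-weighting} of a graph $F$ is an integer function $w$ on $V(F)$ such that
\[
 w(x)\equiv r\pmod 2\qquad\text{and}\qquad 2d_F(x)-r\le w(x)\le r
\]
for all $x$. For $Y\subseteq V(F)$, define
\[
 \varphi(Y)=\sum_{x\in Y}w(x)-2e_F(Y).
\]
Appending a vertex $x$ to $Y$ changes $\varphi$ by $w(x)-2|N_F(x)\cap Y|$. A set is \emph{accessible} if it has an ordering in which every initial segment has $\varphi\le3$. The weighting is \emph{rigid} if $\varphi(Y)>0$ for every nonempty accessible set $Y$. In a rigid weighting all weights are positive.

\begin{lemma}\label{lem:even}
Let $r=2k$, and let $F$ be a graph on $N\ge1$ vertices with a rigid $r$-weighting such that $\varphi(V(F))\le0$. Then
\[
 k\bigl(e(F)-N\bigr)\ge k+2-\frac{k+1}{2}\,\varphi(V(F)).
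\]
\end{lemma}

\begin{proof}[\bf Proof.]
Put $\mu(x)=w(x)/2-1$ and $\eta(x)=k+\mu(x)+1-d_F(x)$. Both are nonnegative. Let $P$ be the set of vertices of weight $2$, and let $D=V(F)\setminus P$. A connected subset of $P$ is accessible, and it has $\varphi\le0$ if it spans a cycle. So $F[P]$ is a forest, with $q$ components, say. Since $\varphi(V(F))\le0$, the set $D$ is nonempty. Define
\[
 M=\sum_{x\in D}\mu(x),\qquad
 \Lambda=q+e_F(D)+\sum_{x\in D}\eta(x)+k\sum_{x\in D}(\mu(x)-1).
\]
From $e(F)=|P|-q+\sum_{x\in D}d_F(x)-e_F(D)$ we obtain
\[
 -\tfrac12\varphi(V(F))=e(F)-N-M=kM-\Lambda .
\]
Eliminating $M$ shows that the assertion is equivalent to $\Lambda\ge k+2$.

Suppose that $\Lambda\le k+1$. Every $x\in D$ then satisfies
\[
 |N_F(x)\cap P|\ge k+\mu(x)+1-\eta(x)-e_F(D)\ge\mu(x)+q.
\]
In particular $q\ge1$, and $x$ has at least $w(x)/2$ neighbours in $P$. If some accessible set contained $P$, we could append all remaining vertices without increasing $\varphi$. Then $V(F)$ would be accessible, contrary to rigidity. So no accessible set contains $P$, and hence $q\ge2$.

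The bound on $\Lambda$ now forces $\mu(x)=1$ for all $x\in D$. Fix $x\in D$. It has at least $q+1$ neighbours in $P$, two of which lie in one component $C$. Take $C$, then $x$, and then the other components adjacent to $x$, each explored from a neighbour of $x$. This gives an accessible set. If it contains $q'$ components, its value of $\varphi$ is at most $2q'+4-2(q+1)$. Rigidity gives $q'=q$, so this set contains $P$, a contradiction.
\end{proof}

For degree $5$ we need the correction term $\df(F)=\sum_{x\in V(F)}\max\{0,2-d_F(x)\}$.

\begin{lemma}\label{lem:odd}
Let $F$ be a graph on $N$ vertices with a rigid $5$-weighting. Then
\[
 13\bigl(e(F)-N\bigr)+2\df(F)\ge-9\,\varphi(V(F)).
\]
\end{lemma}

\begin{proof}[\bf Proof.]
The weights are $1,3,5$, and the corresponding degrees are at most $3,4,5$. Let $L$ be the set of vertices of weight $1$. We build an ordered set $R$, starting with $L$. As long as some vertex of weight $3$ outside $R$ has two neighbours in $R$, at least one of them in $L$, we put it at the end of $R$. We call two such neighbours its \emph{supports}. Vertices of $L$ have no supports.

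\smallskip
\noindent{\bf Claim.}
\emph{Let $x\in R\setminus Y$ have a neighbour in $Y$ which is not a support of $x$. Then we can append $x$ and some earlier vertices of $R$ to $Y$ so that $\varphi$ never exceeds $\varphi(Y)+1$ and its final value is at most $\varphi(Y)-1$.}

\smallskip
If $x\in L$, or if $Y$ contains a support of $x$, appending $x$ is enough. Otherwise append $x$, which raises $\varphi$ by at most $1$. Next append a support of $x$ in $L$, which lowers $\varphi$ by at least $1$. The claim follows by induction along $R$, applied to the other support.

We call this operation \emph{absorbing} $x$. Each $x\in R$ also lies in an accessible set $Y_x$ with $\varphi(Y_x)\le1$ that consists of $x$ and earlier vertices of $R$. For $x\in L$ take $\{x\}$. Otherwise take $x$, append a support in $L$, and absorb the other support.

Let $Q$ be the set of vertices of weight $3$ outside $R$ with a neighbour in $L$. By the maximality of $R$, each of them has exactly one neighbour in $R$. Let $Q'$ be the set of vertices of weight $3$ outside $R$ with exactly two neighbours in $R$. Neither of these neighbours is in $L$. We prove four facts.
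\begin{enumerate}[label=(\alph*)]
\item Every edge of $F[R]$ joins a vertex to one of its supports.
\item A vertex of weight $3$ outside $R$ has at most two neighbours in $R$.
\item A vertex of weight $5$ with four neighbours in $L$ has no fifth neighbour in $R$.
\item $e_F(Q\cup Q')\le|Q|$.
\end{enumerate}

If (a) fails for an edge $xy$ with $x$ before $y$, take $Y_x$ and absorb $y$. If (b) fails for a vertex $z$ with neighbours $x_1,x_2,x_3$ in this order in $R$, take $Y_{x_1}$, append $z$, and absorb $x_2$ and then $x_3$. If (c) fails for $z$, take three of its neighbours in $L$, append $z$ and the fourth neighbour, and absorb the fifth. In each case $\varphi$ stays at most $3$ and ends at most $0$, contrary to rigidity.

For (d), list a component of $F[Q\cup Q']$ as $z_1,z_2,\dots$ so that every vertex after the first has an earlier neighbour. If the component meets $Q'$, choose $z_1\in Q'$. There is an accessible set $Z_1$ with $Z_1\setminus R=\{z_1\}$ such that $\varphi(Z_1)\le2$ if $z_1\in Q$, and $\varphi(Z_1)\le1$ if $z_1\in Q'$. Indeed, take $Y_x$ for the first neighbour $x$ of $z_1$ in $R$, append $z_1$, and absorb the second neighbour if there is one.

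Obtain $Z_i$ from $Z_{i-1}$ by appending $z_i$ and absorbing its neighbours in $R\setminus Z_{i-1}$, earliest first. If $z_i$ has $j\ge1$ neighbours among $z_1,\dots,z_{i-1}$, then
\[
 \varphi(Z_i)\le\varphi(Z_{i-1})+3-2j-|N_F(z_i)\cap R|\le\varphi(Z_{i-1}).
\]
During this step $\varphi$ exceeds $\varphi(Z_{i-1})$ by at most $1$ if $z_i\in Q$, and by at most $2$ if $z_i\in Q'$. In the latter case $\varphi(Z_{i-1})\le1$. Hence every $Z_i$ is accessible. If $j\ge2$ or $z_i\in Q'$ for some $i\ge2$, then $\varphi(Z_i)\le0$, which is impossible. So the component is a tree, and all its vertices other than $z_1$ lie in $Q$. This proves (d).

Now give each vertex $x$ the charge $9w(x)-13$, which equals $-4$, $14$ or $32$. A vertex $z\notin R$ pays $7$ to each edge joining it to $L$, and $5$ to each edge joining it to $R\setminus L$. To each of its other edges it pays $2$ if $z\in Q\cup Q'$, and $3$ otherwise.

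A vertex of $Q$ pays at most $13$. By (b), every other vertex of weight $3$ outside $R$ pays at most $14$. By (c), a vertex of weight $5$ pays at most $31$. An edge with both ends outside $R$ receives at least $5$, unless it lies inside $Q\cup Q'$, when it receives $4$. By (d), the unit left at each vertex of $Q$ covers these shortfalls. Therefore
\begin{equation}\label{eq:outside}
 \sum_{z\notin R}(9w(z)-13)\ge5\bigl(e(F)-e_F(R)\bigr)+2e_F(L,V(F)\setminus R).
\end{equation}

Let $\tau$ be the number of components of $F[R]$ that are trees. By (a) we have $e_F(R)=2|R\setminus L|$, and so
\begin{equation}\label{eq:inside}
 \sum_{x\in R}(9w(x)-13)-5e_F(R)=4\bigl(e_F(R)-|R|\bigr)\ge-4\tau .
\end{equation}
A tree is a single vertex or has at least two leaves, and every vertex of degree at most $1$ in $F[R]$ lies in $L$. Hence $2\tau\le e_F(L,V(F)\setminus R)+\df(F)$. Adding \eqref{eq:outside} and \eqref{eq:inside} gives
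\[
 9\sum_{x\in V(F)}w(x)-13N-5e(F)\ge-2\df(F).
\]
The lemma follows because the sum of the weights is $\varphi(V(F))+2e(F)$.
\end{proof}

We apply these inequalities to the partition of Lemma~\ref{lem:partition}.

\begin{lemma}\label{lem:segment}
Let $h\le s\le|A|$ and $h\le|B|$. Then $G[A_s\cup O\cup B_h]$ has a subgraph $F$ with
\begin{equation}\label{eq:segment}
 e(F)\ge
 \begin{cases}
  (22s+2)/13 & \text{if } r=5,\\
  2s+s/k+2 & \text{if } r=2k,
 \end{cases}
\end{equation}
in which at most $rh+k|O|$ edges have an end in $A_h\cup O\cup B_h$. The same holds with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}[\bf Proof.]
Each $b_j$ has at least $p$ neighbours in $A\cup O\cup B_{j-1}$. Form $H$ from $G[A\cup O\cup B_h]$ by retaining, for each $j\le h$, exactly $p$ of the edges from $b_j$ to this set. By Lemma~\ref{lem:partition}(iii), we may retain an edge from $b_j$ to $B_{j-1}\cup O\cup\{a_1\}$. By Lemma~\ref{lem:partition}(ii), all edges from $b_1$ to $A\cup O$ are retained.

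Put $W=A_s\cup O\cup B_h$ and $F=H[W]$. In $H$, there are $ph$ edges meeting $B_h$, a further $k|O|$ meeting $O$, and at most $(k-1)h$ further edges meeting $A_h$. The total is at most $rh+k|O|$, as claimed.

Give $F$ the $r$-weighting $w(x)=2d_H(x)-r$. Appending $x$ to $Y$ then changes $\varphi$ by $2d_{H-Y}(x)-r$. We have $r|V(H)|-2e(H)=\partial(A\cup O)-\sigma h=c-4$. Thus every $Y\subseteq W$ satisfies
\[
 \partial(V(H)\setminus Y)\le r|V(H)\setminus Y|-2e(H-Y)=c-4+\varphi(Y).
\]
The set $V(H)$ is nondegenerate by Lemma~\ref{lem:barrier}(ii). By Lemma~\ref{lem:barrier}(i), so is $V(H)\setminus Y$ for every accessible $Y$. Since $A$ is degenerate,
\begin{equation}\label{eq:blocked}
 \text{no accessible set contains } O\cup B_h .
\end{equation}

Given $Y\subseteq W$, append the missing vertices of $O\cup B_h$ in the order $b_h,\dots,b_1$, followed by $v$ if $O=\{v\}$. Each $b_j$ raises $\varphi$ by at most $2p-r=\sigma$, and $v$ does not raise it. Starting from $Y=\emptyset$ and continuing with $a_1,\dots,a_s$, we find that
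\begin{equation}\label{eq:total}
 \varphi(W)\le4-\sigma s\le0 .
\end{equation}
Suppose instead that $Y$ is accessible and $\varphi(Y)\le0$. By \eqref{eq:blocked}, the value of $\varphi$ must reach $4=\sigma h$ while these vertices are appended. This forces $\varphi(Y)=0$ and $Y\cap B_h=\emptyset$. It also forces $Y\cap O=\emptyset$, since otherwise $b_1$ would raise $\varphi$ by at most $\sigma-2$.

Choose a maximal accessible set $Y$ with $\varphi(Y)\le0$, possibly empty. Then $Y\subseteq A_s$ and $\varphi(Y)=0$. Give the nonempty graph $F'=F-Y$ the $r$-weighting $w'(x)=2d_{H-Y}(x)-r$. Its associated function is $\varphi'(Y')=\varphi(Y\cup Y')$. So $w'$ is rigid by the maximality of $Y$, and $\varphi'(V(F'))=\varphi(W)$. Put
\[
 \gamma=\bigl(e(F)-|W|\bigr)-\bigl(e(F')-|V(F')|\bigr)=e_F(Y)+e_F(Y,W\setminus Y)-|Y| .
\]
Lemma~\ref{lem:partition}(iii) assigns distinct incident edges of $F$ to the vertices of $Y$. Hence $\gamma\ge0$.

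If $r=2k$, then $|W|=s+3$. Lemma~\ref{lem:even} for $F'$, together with \eqref{eq:total}, gives
\[
 k\bigl(e(F)-s-3\bigr)\ge k+2+(k+1)(s-2),
\]
which is \eqref{eq:segment}.

If $r=5$, then $|W|=s+4$. The graph $F$ has no isolated vertex. By Lemma~\ref{lem:partition}(iii), a vertex of degree $1$ either lies in $B_4$ or is loose in $a_1,\dots,a_s$. So $\df(F)\le7$. Since $2\gamma=\sum_{y\in Y}(d_F(y)-2)+e_F(Y,W\setminus Y)$, we have
\[
 \df(F')\le\sum_{x\in W\setminus Y}\max\{0,2-d_F(x)\}+e_F(Y,W\setminus Y)\le\df(F)+2\gamma .
\]
Lemma~\ref{lem:odd} for $F'$ and \eqref{eq:total} now yield
\[
 13\bigl(e(F)-s-4\bigr)\ge13\gamma+9(s-4)-2(7+2\gamma)\ge9s-50,
\]
which is again \eqref{eq:segment}.
\end{proof}

\section{Proof of the main results}

We first combine the three edge counts to prove Theorem~\ref{thm:structure}. Comparing the outcome with Lemma~\ref{lem:sparse} then gives Theorem~\ref{thm:main}.

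\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:structure}]
Take the partition of Lemma~\ref{lem:partition}, labelled so that $|A|\ge|B|$, and take $s,t$ from Lemma~\ref{lem:crossing}. Let $U=A_s\cup O\cup B_t$ and $u=|U|\in\{m-1,m\}$. Lemma~\ref{lem:segment} provides subgraphs of $G[A_s\cup O\cup B_h]$ and $G[B_t\cup O\cup A_h]$. Denote their edge sets by $E_1$ and $E_2$. Let $E_3$ be the set of edges between $A_s\setminus A_h$ and $A_h\cup O\cup B_t$.

All three sets lie in $G[U]$, and $E_2\cap E_3=\emptyset$. An edge of $E_1\cap(E_2\cup E_3)$ does not have both ends in $A_s\setminus A_h$, so it has an end in $A_h\cup O\cup B_h$. By Lemma~\ref{lem:segment},
\[
 e_G(U)\ge|E_1|+|E_2|+|E_3|-rh-k|O| .
\]
We insert \eqref{eq:segment} and \eqref{eq:crossing}. If $r=5$, then $s+t=u$, and
\[
 e_G(U)\ge\frac{22u+4}{13}+\frac{u-4}{2}-20=\frac{57u-564}{26}.
\]
If $r=2k$, then $s+t=u-1$, and
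\[
 e_G(U)\ge\Bigl(2+\frac1k\Bigr)(u-1)+4+(u-3)-5k=3u+\frac{u-1}{k}-5k-1.\qedhere
\]
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
Suppose that $G$ has no internal partition. If $r=5$ and $n\ge198$, then Theorem~\ref{thm:structure} with $m=99$ gives a set $U$ of $u\in\{98,99\}$ vertices with
\[
 e_G(U)\ge2u-3+\frac{5u-486}{26}>2u-3 .
\]
If $r=8$ and $n\ge126$, then the choice $m=63$ gives a set $U$ of $u\in\{62,63\}$ vertices with
\[
 e_G(U)\ge3u-6+\frac{u-61}{4}>3u-6 .
\]
In both cases $u\le n/2$, which contradicts Lemma~\ref{lem:sparse}.
\end{proof}

\section*{Declaration on the Use of AI}

This paper was written by an AI system. No proof in it relies on a computer search.

\end{document}
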